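\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large\bf Planck Spectrum for Multidimensional Quantum Cosmology\\
with Exponential Walls near the Singularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT

\medskip
The Wheeler-DeWitt equation with a sum of exponential potentials and
Zeldovich matter is third-quantized without replacing the potentials by
infinite walls. The billiard is required to have finite volume, and the
potential to obey a lower bound that is automatic for compact billiards and
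holds for Bianchi IX. The instantaneous vacua are shown to converge in
operator norm at the singularity. When the Zeldovich term is small, the
numbers of created universes are proved to follow the Planck distribution
with temperature $1/2\pi$, with a power-law error uniform over all modes.
The correction for an excited initial state is also found.

\medskip
\noindent PACS numbers: 04.60.Kz, 04.62.+v, 98.80.Qc.

\section{Introduction}

This paper concerns the creation of universes in the third-quantized
cosmological models with Lagrangian [1,2]
\begin{equation}
L=\frac{1}{2{\cal N}}\,\eta_{ab}\dot z^a\dot z^b-{\cal N}V(z),\qquad
V=A_0+\sum_{\alpha=1}^m A_\alpha\exp(u^\alpha_az^a).
\end{equation}
Here $\eta={\rm diag}(-1,1,\dots,1)$ has size $n\ge3$, ${\cal N}>0$ is the
lapse, $A_\alpha\ne0$, and the term $A_0\ge0$ is due to Zeldovich (stiff)
matter. The singularity is approached as $z^2\to-\infty$ inside the lower
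light cone ${\cal V}_-$. The indices with
$(u^\alpha)^2=-(u_0^\alpha)^2+(\vec u^\alpha)^2>0$ form the set $\Delta_+$
of walls. The billiard $B$ is the part of the hyperboloid $z^2=-1$, $z^0<0$
on which $u^\alpha_az^a<0$ for all walls. We assume that
\begin{align}
&1)\ \ u_0^\alpha>0\ \text{ for all }\alpha,\qquad
 A_\alpha>0\ \text{ for }\alpha\in\Delta_+;\\
&2)\ \ {\rm vol}\,B<\infty;\label{r2}\\
&3)\ \ \liminf_{z^2\to-\infty,\ z\in{\cal V}_-}(-z^2)(V-A_0)\ge0.\label{r3}
\end{align}
The third restriction is automatic when $\bar B$ is compact (Section 2).

Ivashchuk and Melnikov [1] replaced the exponentials in the Wheeler-DeWitt
(WDW) equation by the Dirichlet condition on $\partial B$. For compact
$\bar B$, assuming real frequencies $\omega_k$, they found the mean numbers
of created universes to be
\begin{equation}\label{planck}
\nu_k=(e^{2\pi\omega_k}-1)^{-1}.
\end{equation}
The scheme goes back to Kirillov's work on Bianchi IX [3], and the
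calculation is that of the Milne universe [4]. Similar spectra are known for
separable models [5]. The reality of the frequencies was shown in [6]. The
later work on quantum billiards [6--8], like the original proposal [9],
takes the infinite walls as given.

The calculation in [1] does not establish (\ref{planck}) for the model (1.1).
Its in-modes are selected at $z^2\to0$, where the walls are not sharp.
Moreover, a mode of high frequency resolves the thickness of a wall, so the
replacement is not uniform in $k$, while a vacuum involves all modes at once.

Here we prove (\ref{planck}) for the exact WDW equation. Suppose that the
field is in its ground state at a moment $\rho=\sqrt{-z^2}=\rho_1$ with
$1\ll\rho_1\ll A_0^{-1/2}$. We show that the mean numbers $N_k$ of universes
at the singularity satisfy
\begin{equation}\label{intro}
\sup_k|N_k-\nu_k|\le C\,(A_0^{\gamma/360}+\rho_1^{-\gamma}+A_0\rho_1^2),
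\end{equation}
where $C,\gamma>0$ depend only on $n$, $u^\alpha$ and $A_\alpha$,
$\alpha\ge1$. All models of [1] with compact $\bar B$ are covered, and so are
billiards with cusps such as that of Bianchi IX. We know of no earlier
derivation of the Planck law that keeps the exponential walls.

Two ideas are borrowed. One is Davies' derivation of boundary decay from a
Hardy inequality [10]. The other is the construction of asymptotic vacua by
approximate diagonalization, as in [11] (see also [12]). The results of
[11,12] do not apply directly, since our potential diverges outside $B$ and
the energy space changes with time.

\section{Billiard representation}

In ${\cal V}_-$ we use the Misner-Chitre variables in the form
\begin{equation}
z=-\rho\,(\cosh r,\ \vec\theta\sinh r),\qquad \rho=e^\tau,\qquad|\vec\theta|=1 .
\end{equation}
In the notation of [1], $\tau=-y^0$, so the singularity is at
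$\tau=+\infty$. The pair $(r,\vec\theta)$ gives polar coordinates on the
$(n-1)$-dimensional Lobachevsky space $\HH$. We have
$u^\alpha_az^a=-x_\alpha$, where
\begin{gather}
x_\alpha=\rho w_\alpha,\qquad
w_\alpha=u_0^\alpha e^{-r}+(u_0^\alpha+\vec u^\alpha\vec\theta)\sinh r,\label{w}\\
|\nabla w_\alpha|^2=w_\alpha^2+(u^\alpha)^2,\qquad \Delta w_\alpha=(n-1)w_\alpha .
\end{gather}
Thus $B=\{w_\alpha>0,\ \alpha\in\Delta_+\}$. The spatial part of the WDW
operator at $A_0=0$ is
\begin{equation}
K(\tau)=-\Delta-\lambda+U,\qquad U=2\rho^2\sum_\alpha A_\alpha e^{-x_\alpha},
\qquad\lambda=\frac{(n-2)^2}{4}.
\end{equation}
Recall that $-\Delta\ge\lambda>0$ on $\HH$. At fixed $\tau$ the function $U$
is smooth and bounded below, so $K$ is essentially self-adjoint on
$C_c^\infty(\HH)$ [13].

Operator inequalities are meant for quadratic forms, and a dot denotes
$d/d\tau$. The constants $C,c>0$ depend only on $n$, $u^\alpha$ and
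$A_\alpha$, $\alpha\ge1$. We put
\begin{gather}
U_+=\rho^2\sum_{\alpha\in\Delta_+}e^{-x_\alpha},\qquad
U_*=\rho^2\sum_{\alpha}e^{-x_\alpha},\\
w=\max\bigl(0,\min_{\alpha\in\Delta_+}w_\alpha\bigr),\qquad
G=\frac{\rho}{1+\rho w}.
\end{gather}
By (\ref{r2}), for every $\vec\theta$ some wall has
$u_0^\alpha+\vec u^\alpha\vec\theta\le0$, since otherwise $B$ would contain
an infinite sector. This is the illumination condition of [2]. With
(\ref{w}) it gives $w\le Ce^{-r}$. For $\alpha\notin\Delta_+$ we have
$w_\alpha\ge u_0^\alpha e^{-r}\ge cw$. Hence
\begin{equation}\label{G}
G\ge c\min(\rho,e^r),\qquad U_*\le U_++CG^2,\qquad U\ge cU_+-CG^2 .
\end{equation}

Restriction (\ref{r3}) says that $U\ge-o(1)$ uniformly on $\HH$ as
$\tau\to\infty$. It is obvious when all $A_\alpha>0$, as for the dominant
walls of the billiards in [14]. It also holds in the following two cases.

(a) {\it Compact $\bar B$, any signs of the remaining $A_\alpha$.} Write
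$w_\alpha=l_\alpha\cosh r$, where
$l_\alpha=u_0^\alpha+\vec u^\alpha\vec\theta\tanh r$ is an affine function on
the closed unit ball. For $\beta\notin\Delta_+$ the function $l_\beta$ can
vanish only on the unit sphere, where some wall has $l_\alpha<0$. By
compactness, at every point either $w_\beta\ge c$, or $w_\alpha\le-c$ for some
wall. So $\rho^2e^{-x_\beta}\le e^{-c\rho}(\rho^2+U_+)$, and (\ref{r3})
follows.

(b) {\it Bianchi IX.} Here $V-A_0$ is a positive multiple of
$\sum p_i^2-2\sum_{i<j}p_ip_j$, where the $p_i$ are the three squared scale
factors and $p_1p_2p_3=e^{cz^0}\le e^{-c\rho}$. By Schur's inequality this
expression is at least $-3(p_1p_2p_3)^{2/3}$, which gives (\ref{r3}). The
billiard is an ideal triangle, of area $\pi$.

\st{Proposition 1.} {\it There is $\tau_0\ge0$ such that for $\tau\ge\tau_0$}
\begin{equation}\label{coer}
1-\Delta+G^2+U_*\le CK .
\end{equation}

\st{Proof.} For a real locally Lipschitz vector field $\xi$, expanding
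$\|\nabla\phi+\xi\phi\|^2\ge0$ gives
$-\Delta\ge{\rm div}\,\xi-|\xi|^2$. Fix a wall and a number $l\ge0$, and let
$\rho\ge1+l$. Take $\xi=-\frac12\rho g\nabla w_\alpha$ with
$g=1/(1+\max(0,x_\alpha+l))$. Where $x_\alpha>-l$,
\[
{\rm div}\,\xi-|\xi|^2=\tfrac14\rho^2g^2|\nabla w_\alpha|^2-\tfrac{n-1}2x_\alpha g
\ge\tfrac14(u^\alpha)^2\rho^2g^2-\tfrac{n-1}2 .
\]
Where $x_\alpha<-l$, we have ${\rm div}\,\xi\ge0$ and
$|\xi|^2+\rho^2g^2\le C\rho^2e^{-x_\alpha-l}$. Therefore
$\rho^2g^2\le C(-\Delta+e^{-l}U_+)$. Summing over the walls we obtain
\begin{equation}\label{hardy}
G^2\le C(1+l)^2(-\Delta+e^{-l}U_+),
\end{equation}
with $C$ independent of $l$.

Now average the last inequality in (\ref{G}), with weight $2e^{-l}/c$, and the
inequality $U\ge-o(1)$. By (\ref{hardy}), for every large fixed $l$,
\begin{equation}\label{low}
K\ge(1-\eta_l)(-\Delta)+e^{-l}U_+-\lambda-o(1),\qquad\eta_l=Ce^{-l}(1+l)^2 .
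\end{equation}
In view of (\ref{G}), (\ref{hardy}) and (\ref{low}), it remains to show that
$K\ge c$ for large $\tau$.

If this fails, there are unit vectors $\phi_j$ and times $\tau_j\to\infty$
with $\limsup\la\phi_j,K\phi_j\ra\le0$. The expectations of $-\Delta$, $U_+$
and $G^2$ are then bounded. By (\ref{G}) and Rellich's theorem, a subsequence
converges in $L^2$, and weakly in $H^1$, to a unit vector $\phi$. This vector
vanishes outside $B$, because $U_+\ge\rho^2$ there. Since $\eta_l\to0$,
(\ref{low}) gives $\|\nabla\phi\|^2\le\lambda$. So $\phi$ minimizes the
Rayleigh quotient on $\HH$ and is an eigenfunction of $\Delta$. It is thus
analytic and cannot vanish on an open set, a contradiction. $\Box$

\medskip
From now on $\tau\ge\tau_0$ and $\Omega=K^{1/2}$. The derivatives $\dot U$
and $\ddot U$ are large, but only where functions of bounded energy are small.
The next estimate expresses this.

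\st{Proposition 2.} {\it There is $\gamma\in(0,1)$ such that}
\begin{gather}
\|\Omega^{-1}\dot U\,\Omega^{-5/4}\|+\|\Omega^{-1}\ddot U\,\Omega^{-5/4}\|
\le C\rho^{-\gamma},\label{wall}\\
e^{-3x_\alpha/2}\le CK^2\quad\text{for all }\alpha.\label{deep}
\end{gather}

\st{Proof.} For a real locally Lipschitz function $F$ we have the identity
\begin{equation}\label{ims}
\la F\phi,KF\phi\ra={\rm Re}\la F^2\phi,K\phi\ra+\bigl\||\nabla F|\phi\bigr\|^2 .
\end{equation}
Take first $F=e^{-x_\alpha/4}$. By (\ref{coer}) the left side is at least
$c\rho^2\|e^{-3x_\alpha/4}\phi\|^2$. Since
$|\nabla F|^2\le C\rho^2(1+e^{-x_\alpha})$ and $e^{-x_\alpha}\le CK$, the
right side is at most $C\rho^2\|K\phi\|^2$. This proves (\ref{deep}).

Next take $F=G^b$ with $0<b\le1/2$, following the idea of [10]. The function
$w$ is bounded, so $|\nabla w|\le C$ and $|\nabla F|\le CbGF$. By
(\ref{coer}), the last term of (\ref{ims}) is at most
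$Cb^2\la F\phi,KF\phi\ra$. Fix $b$ so that $Cb^2\le1/2$. Since $F^2\le CG$,
\[
\la\phi,G^{2b}U_*\phi\ra\le C\la F\phi,KF\phi\ra\le C\|G\phi\|\,\|K\phi\|
\le C\|K\phi\|^2 .
\]
Where $G<\rho^{1/2}$, all $x_\alpha\ge c(\rho^{1/2}-1)$, so that
$U_*\le C\rho^{-1}$. Elsewhere $G^{2b}\ge\rho^b$. Hence
$U_*\le C\rho^{-b}K^2$.

For a positive function $f$, the three-lines theorem shows that
$\ln\|f^p\Omega^{-s}\|$ is convex in $(p,s)$. Interpolating the last bound and
(\ref{deep}) with (\ref{coer}), we get
\begin{equation}\label{interp}
U_*\le C\rho^{-b/4}K^{5/4},\qquad e^{-9x_\alpha/8}\le CK^{5/4}.
\end{equation}
Put $M=\rho^2\sum_\alpha(1+|x_\alpha|)^4e^{-x_\alpha}$. Splitting each term at
$|x_\alpha|=\rho^{b/32}$ gives
\[
M\le C\rho^{b/8}U_*+C\rho^{-1}\Bigl(1+\sum_\alpha e^{-9x_\alpha/8}\Bigr)
\le C\rho^{-b/8}K^{5/4}.
\]
Finally,
$|\dot U|+|\ddot U|\le C\rho^2\sum(1+|x_\alpha|)^2e^{-x_\alpha}\le C(U_*M)^{1/2}$.
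Together with $U_*\le CK$ this proves (\ref{wall}) with $\gamma=b/16$. $\Box$

\medskip
Both propositions hold with the same constants for the Dirichlet realization
of $K$ in any geodesic ball. Indeed, (\ref{coer}) restricts to the ball, and
(\ref{ims}) remains valid there.

Let $K_B=-\Delta-\lambda$ on $B$ with the Dirichlet condition. Apply
(\ref{coer}) to $\phi\in C_c^\infty(B)$ and let $\tau\to\infty$. This gives
$e^{2r}\le CK_B$, so $K_B$ is strictly positive and has compact inverse. We
choose a real orthonormal basis with
\begin{equation}
K_Be_k=\omega_k^2e_k,\qquad0<\omega_0\le\omega_1\le\dots,
\end{equation}
and extend the $e_k$ and $K_B^{-1}$ by zero outside $B$.

\st{Proposition 3.} {\it The operator $K^{-1}$ is locally Lipschitz in $\tau$
and weakly differentiable, and}
\begin{equation}\label{res}
\|\Omega^{1/2}\partial_\tau K^{-1}\|+\|K^{-1}-K_B^{-1}\|\le C\rho^{-\gamma}.
\end{equation}

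\st{Proof.} Fix $\tau_1$ and put $P=1+\sum_\alpha e^{-2x_\alpha(\tau_1)/3}$.
Near $\tau_1$ the operator $PK^{-1}$ is uniformly bounded by (\ref{deep}), and
$P^{-2}U$ is a $C^1$ function of $\tau$ with values in $L^\infty$. Since
$C_c^\infty$ is a core,
\[
K(\tau')^{-1}-K(\tau)^{-1}=-(PK(\tau')^{-1})^*\,P^{-2}\bigl(U(\tau')-U(\tau)\bigr)\,PK(\tau)^{-1}.
\]
So $K^{-1}$ is locally Lipschitz, $PK^{-1}$ is weakly continuous, and the weak
derivative of $K^{-1}$ is $-K^{-1}\dot UK^{-1}$. By (\ref{wall}), the first
term in (\ref{res}) obeys the stated bound, and $K^{-1}$ converges in norm at
the rate $\rho^{-\gamma}$.

To identify the limit, let $\phi=\lim K^{-1}f$. By (\ref{coer}), $\phi$ lies
in $H^1(\HH)$ and vanishes outside $B$. As $B$ is convex, $\phi\in H^1_0(B)$.
On compact subsets of $B$ we have $U\to0$, so $(-\Delta-\lambda)\phi=f$ in
$B$. Thus $\phi=K_B^{-1}f$. $\Box$

\section{Quantum case}

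With $\mu=\sqrt{2A_0}$, the conformally covariant WDW equation (eq.~(3.4) of
[1]) reads
\begin{equation}\label{wdw}
\ddot\psi+K_\mu\psi=0,\qquad K_\mu=K(\tau)+\mu^2\rho^2 .
\end{equation}
We take $0\le\mu\le1$, and all constants are independent of $\mu$. Put
$\Omega_\mu=K_\mu^{1/2}$. For Cauchy data $\Psi=(\psi,\pi)$, $\pi=\dot\psi$,
define the Klein-Gordon (KG) product and a norm by
\begin{equation}
(\Psi,\Psi')=i\bigl(\la\psi,\pi'\ra-\la\pi,\psi'\ra\bigr),\qquad
\|\Psi\|_{\mu,\tau}^2=\|\Omega_\mu^{1/2}\psi\|^2+\|\Omega_\mu^{-1/2}\pi\|^2 .
\end{equation}
The KG product is conserved, and the norm is its own dual with respect to it.
The norms $\|\cdot\|_{\mu,\tau}$ and $\|\cdot\|_{0,\tau}$ differ at most by
the factor $C(1+\mu\rho)^{1/2}$.

Solutions are labelled by their data at $\tau_0$. Let $\cK$ be the completion
of the smooth compactly supported data in the norm
$\|\cdot\|=\|\cdot\|_{0,\tau_0}$. Let $\cU_\mu(\tau)$ be the evolution from
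$\tau_0$ to $\tau$. By the finite speed of propagation it maps such data onto
data of the same kind.

\st{Proposition 4.} {\it Put $\epsilon_0=\rho^{-\gamma}$, and
$\epsilon_\mu=\rho^{-\gamma}+(1+\mu\rho)^{-1/4}$ for $\mu>0$. Then for
$\tau'\ge\tau\ge\tau_0$ and $\Psi\ne0$}
\begin{equation}\label{adiab}
\left|\ln\frac{\|\cU_\mu(\tau')\Psi\|_{\mu,\tau'}}{\|\cU_\mu(\tau)\Psi\|_{\mu,\tau}}\right|
\le C\epsilon_\mu(\tau).
\end{equation}

\st{Proof.} It suffices to treat smooth compactly supported data. On a finite
time interval the solution stays inside a ball, and we may work with the
Dirichlet realization of $K_\mu$ in any larger ball. As the radius grows, these
operators converge to $K_\mu$ in the strong resolvent sense. The norms in
(\ref{adiab}) then converge, because
$\Omega_\mu\psi=\Omega_\mu^{-1}K_\mu\psi$. So we need only a bound independent
of the radius.

In this proof we drop the index $\mu$ on $K$ and $\Omega$. In the ball, $U$ is
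a smooth family of bounded functions. The formula
$\Omega=\frac2\pi\int_0^\infty K(K+s^2)^{-1}ds$ shows that $\Omega$ is a
bounded $C^2$ perturbation of a fixed operator. This justifies the
differentiations below.

Write $\|X\|_{p,q}=\|\Omega^{-p}X\Omega^{-q}\|$. By (\ref{wall}),
\begin{equation}
\|\dot K\|_{1,5/4}+\|\ddot K\|_{1,5/4}\le C\varepsilon,\qquad
\varepsilon=\rho^{-\gamma}+\mu^2\rho^2(1+\mu\rho)^{-9/4}.
\end{equation}
Note that $\varepsilon\le2$ and
$\varepsilon(\tau')+\int_\tau^\infty\varepsilon\le C\epsilon_\mu(\tau)$ for
$\tau'\ge\tau$.

The unique bounded solution of $\Omega X'+X'\Omega=X$ is
$X'=\cL X=\int_0^\infty e^{-s\Omega}Xe^{-s\Omega}ds$. Since $\Omega\ge c$, we
have $\|\Omega^pe^{-s\Omega}\|\le Cs^{-p}e^{-cs}$. Therefore
\begin{equation}\label{lyap}
\|\cL X\|_{p-p',q-q'}\le C\|X\|_{p,q}\qquad\text{for }p',q'\ge0,\ p'+q'<1 .
\end{equation}
Put $Z=\cL\dot\Omega$, which is self-adjoint. Differentiating $\Omega^2=K$ and
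$\Omega Z+Z\Omega=\dot\Omega$ gives
\[
\dot\Omega=\cL\dot K,\qquad
\dot Z=\cL^2(\ddot K-2\dot\Omega^2)-\cL(\dot\Omega Z+Z\dot\Omega).
\]
By (\ref{lyap}), $\|\dot\Omega\|_{1,1/3}\le C\varepsilon$. The identity
$\dot\Omega=\Omega^{-1}\dot K-\Omega^{-1}\dot\Omega\,\Omega$ then gives
$\|\dot\Omega\|_{0,4/3}\le C\varepsilon$, and (\ref{lyap}) gives
$\|Z\|_{0,1/2}\le C\varepsilon$. Consequently
\[
\|\ddot K-2\dot\Omega^2\|_{4/3,4/3}+\|\dot\Omega Z\|_{4/3,1/2}+\|Z^2\|_{1/2,1/2}
\le C\varepsilon .
\]
Apply (\ref{lyap}) twice with $p'=q'=5/12$ to the first operator, and once
with $p'=5/6$, $q'=0$ to the second. We arrive at
\begin{equation}\label{ric}
\|Z\|_{1/2,1/2}+\|\dot Z-Z^2\|_{1/2,1/2}\le C\varepsilon .
\end{equation}

Now put $\chi=\pi+Z\psi$ and
$I=\la\psi,\Omega\psi\ra+\la\chi,\Omega^{-1}\chi\ra$. The equation of motion
becomes
\[
\dot\psi=\chi-Z\psi,\qquad\dot\chi=-\Omega^2\psi+Z\chi+(\dot Z-Z^2)\psi .
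\]
In $\dot I$, the terms quadratic in $\psi$ and those quadratic in $\chi$ cancel
because $\Omega Z+Z\Omega=\dot\Omega$. What is left is
\[
\dot I=2\,{\rm Re}\la\Omega^{-1}\chi,(\dot Z-Z^2)\psi\ra .
\]
Hence $|\dot I|\le C\varepsilon I$. The map $(\psi,\pi)\mapsto(\psi,\chi)$ and
its inverse have norm at most $1+C\varepsilon$, by (\ref{ric}). Integration
gives (\ref{adiab}). $\Box$

\medskip
Thus $\cU_\mu(\tau)$ extends to $\cK$, and it and its inverse are bounded
uniformly in $\tau$ and $\mu$. We shall use this through Duhamel's estimate.
Let $\Xi(\tau)$ satisfy the first-order form of (\ref{wdw}) up to a residual
${\cal R}(\tau)$. Differentiating its KG product with smooth compactly
supported solutions, and using duality, we get
\begin{equation}\label{duh}
\|\cU_\mu(\tau')^{-1}\Xi(\tau')-\cU_\mu(\tau)^{-1}\Xi(\tau)\|
\le C\int_\tau^{\tau'}\|{\cal R}(s)\|_{\mu,s}\,ds .
\end{equation}

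The splitting into positive and negative frequencies at time $\tau$ is given
by the involution
\begin{equation}
\Sigma_\mu(\tau)(\psi,\pi)=(i\Omega_\mu^{-1}\pi,\,-i\Omega_\mu\psi),\qquad
(\Psi,\Sigma_\mu(\tau)\Psi)=\|\Psi\|^2_{\mu,\tau}.
\end{equation}
By (\ref{adiab}) these quadratic forms, evaluated on solutions, converge
uniformly on the unit ball of $\cK$. By polarization and duality there is an
operator $\Sigma_\mu$ on $\cK$ with
\begin{equation}\label{vac}
\|\Sigma_\mu-\cU_\mu(\tau)^{-1}\Sigma_\mu(\tau)\,\cU_\mu(\tau)\|\le C\epsilon_\mu(\tau).
\end{equation}
It is a KG-symmetric involution that anticommutes with complex conjugation,
and $c\|\Psi\|^2\le(\Psi,\Sigma_\mu\Psi)\le C\|\Psi\|^2$. So it defines a
vacuum of the exact theory at the singularity. We call $\Sigma_0$ the
{\it billiard vacuum}, and $\Sigma_\mu$ with $\mu>0$ the {\it out-vacuum}.

We now construct exact modes. The billiard equation is
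\begin{equation}\label{bil}
\ddot\phi+(K_B+\mu^2\rho^2)\phi=0 .
\end{equation}
The proof of Proposition 4 applies to it mode by mode, on the whole
$\tau$-axis and without the term $\rho^{-\gamma}$. So its norms, defined with
$K_B$ in place of $K$, are uniformly comparable at all times. Let $|\phi|$ be
their supremum.

For $\mu=0$ the normalized solutions are $f^0_ke_k$ and their conjugates,
where $f_k^0=(2\omega_k)^{-1/2}e^{-i\omega_k\tau}$. For $\mu>0$ we use
\begin{equation}
f_k^{in}=e^{i\vartheta_k}\Bigl(\frac{\pi}{2\sinh\pi\omega_k}\Bigr)^{1/2}J_{-i\omega_k}(\mu\rho),
\qquad
f_k^{out}=\frac{\sqrt\pi}{2}e^{\pi\omega_k/2}H^{(2)}_{i\omega_k}(\mu\rho),
\end{equation}
with $\vartheta_k=\omega_k\ln(\mu/2)+\arg\Gamma(1-i\omega_k)$. These are the
bases of [1], with positive frequency referred to $\tau$. By the Bessel
series, $f^{in}_k$ and $\dot f_k^{in}$ agree with $f_k^0$ and $\dot f^0_k$ up
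to factors $1+O(\mu^2\rho^2)$ for $\mu\rho\le1$, uniformly in $k$. The
connection formula for $H^{(2)}$ gives
\begin{equation}\label{bog}
e^{i\vartheta_k}f_k^{out}=\sqrt{1+\nu_k}\,f_k^{in}-\sqrt{\nu_k}\,e^{2i\vartheta_k}\overline{f_k^{in}} .
\end{equation}
For $\Lambda\ge1$ let $E_\Lambda$ be the span of the $e_k$ with
$\omega_k\le\Lambda$. On $E_\Lambda$ put $Y(\tau)=K(\tau)^{-1}K_B$.

\st{Proposition 5.} {\it For each solution $\phi$ of (\ref{bil}) with values in
$E_\Lambda$ there is a unique $\cW_\mu\phi\in\cK$ such that
\begin{equation}\label{wave}
\|\cU_\mu(\tau)\cW_\mu\phi-(Y\phi,Y\dot\phi)\|_{\mu,\tau}\le C\Lambda^4\rho^{-\gamma}|\phi| .
\end{equation}
The linear map $\cW_\mu$ commutes with conjugation and preserves the KG
product. The exact modes $\Psi_k=\cW_0(f_k^0e_k)$ and
$\Psi_k^{out}=\cW_\mu(f_k^{out}e_k)$ satisfy $\Sigma_0\Psi_k=\Psi_k$ and
$\Sigma_\mu\Psi_k^{out}=\Psi_k^{out}$.}

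\st{Proof.} The residual of $\Xi=(Y\phi,Y\dot\phi)$ is
\[
{\cal R}=\bigl(\dot Y\phi,\ \dot Y\dot\phi+(K_B^{-1}-K^{-1})K_B^2\phi\bigr).
\]
With $s=1+\mu\rho$ we have $\|\phi\|\le Cs^{-1/2}|\phi|$ and
$\|\dot\phi\|\le C(\Lambda s)^{1/2}|\phi|$. Also $cs\le\Omega_\mu\le Cs\Omega$.
So (\ref{res}) gives
$\|{\cal R}\|_{\mu,\tau}\le C\Lambda^4\rho^{-\gamma}|\phi|$. By (\ref{duh}) the
limit $\cW_\mu\phi=\lim\cU_\mu(\tau)^{-1}\Xi(\tau)$ exists and obeys
(\ref{wave}). Uniqueness follows from Proposition 4. The KG product is
preserved because $Y\to1$ on $E_\Lambda$, while $\|\phi\|\,\|\dot\phi'\|$ stays
bounded for any two solutions $\phi,\phi'$.

For the last assertion put $v=Ye_k$. By (\ref{vac}) and (\ref{wave}), it is
enough to check that $\|(\dot f+if\Omega_\mu)v\|\to0$ for the relevant
function $f$. For $\mu=0$ this follows from
\[
\|(\Omega-\omega_k)v\|\le\omega_k^{-1}\|(K-\omega_k^2)v\|=\omega_k\|e_k-v\|\to0 .
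\]
For $\mu>0$, the Hankel asymptotics show that $f$ and $\dot f+i\mu\rho f$ tend
to zero. Moreover $\|(\Omega_\mu-\mu\rho)v\|\le\|\Omega v\|$ is bounded. $\Box$

\section{Third-quantized model}

Let $\hat\Psi$ be the Hermitian field with canonical commutation relations at
$\tau_0$. For $F\in\cK$ put $a(F)=(F,\hat\Psi)$. Then
\begin{equation}
[a(F),a(F')^*]=(F,F'),\qquad a(\bar F)=-a(F)^* .
\end{equation}
The billiard vacuum $|0\ra$ is annihilated by all $a(F)$ with $\Sigma_0F=F$.
Hence, for any $F\in\cK$,
\begin{equation}\label{N}
N(F):=\la0|a(F)^*a(F)|0\ra=\tfrac12\bigl[(F,\Sigma_0F)-(F,F)\bigr].
\end{equation}
If $\Sigma_\mu F=F$ and $(F,F)=1$, this is the mean number of out-universes in
the state $F$.

Define an operator $S$ on $\cK$, commuting with conjugation, by
\begin{equation}
S\Psi_k=\sqrt{1+\nu_k}\,\Psi_k-\sqrt{\nu_k}\,e^{2i\vartheta_k}\bar\Psi_k ,
\end{equation}
and by $S=1$ on the KG complement of all $\Psi_k,\bar\Psi_k$. These vectors
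are orthonormal for the positive product $(\cdot,\Sigma_0\cdot)$, and their
complement is the same for both products. So $S$ preserves the KG product and
$\|S^{\pm1}\|\le C$.

\st{Theorem.} {\it Assume (1.2)--(1.4), and let $0<\mu\le1$. Then
\begin{gather}
\|e^{i\vartheta_k}\Psi_k^{out}-S\Psi_k\|\le C\omega_k^4\mu^{\gamma/2},\label{T1}\\
\|\Sigma_\mu-S\Sigma_0S^{-1}\|\le C\mu^{\gamma/180}.\label{T2}
\end{gather}
For every $F$ with $\Sigma_\mu F=F$ and $(F,F)=1$,
\begin{equation}\label{T3}
\Bigl|N(F)-\sum_k\frac{|(\Psi_k^{out},F)|^2}{e^{2\pi\omega_k}-1}\Bigr|\le C\mu^{\gamma/180}.
\end{equation}
In particular, $N_k=N(\Psi_k^{out})$ satisfies
$\sup_k|N_k-\nu_k|\le CA_0^{\gamma/360}$.}

\st{Proof.} We may assume that $\mu$ is small. For
$\cU_0(\tau)\Psi=(\psi,\pi)$ put
\[
\ell(\tau)=\|\Omega^{-1/2}\psi\|+\|\Omega^{-3/2}\pi\| .
\]
By Proposition 4, $\ell\le C\|\Psi\|$. The solution $\cU_0\Psi$ satisfies
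(\ref{wdw}) with the residual $(0,\mu^2\rho^2\psi)$. Also
$0\le\Omega_\mu-\Omega\le\mu^2\rho^2\Omega^{-1}$. From (\ref{duh}) and the
definition of $\Sigma_\mu(\tau)$ we obtain
\begin{align}
\|(\cU_\mu(\tau)-\cU_0(\tau))\Psi\|_{\mu,\tau}&\le C\mu^2\int_{\tau_0}^\tau e^{2s}\ell(s)\,ds,\label{c1}\\
\|(\Sigma_\mu(\tau)-\Sigma_0(\tau))\,\cU_0(\tau)\Psi\|_{\mu,\tau}&\le C\mu^2\rho^2\ell(\tau).\label{c2}
\end{align}
Let $\cM$ be the span of the $\Psi_k,\bar\Psi_k$ with $\omega_k\le\Lambda$, and
let $\cM^\perp$ be its KG complement. Both spaces are invariant under
$\Sigma_0$ and $S$. The projections onto them are bounded uniformly in
$\Lambda$.

\medskip
{\it 1. Low frequencies.} Let
$\phi=\sum(c_kf_k^{in}+d_k\overline{f_k^{in}})e_k$, where the sum is over
$\omega_k\le\Lambda$ and $\sum(|c_k|^2+|d_k|^2)=1$. Let $\phi^0$ be the same
sum with $f_k^0$ in place of $f_k^{in}$. Then $|\phi|$, $|\phi^0|$ and
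$\|\cW_0\phi^0\|$ are at most $C$.

We compare the two solutions at $\rho=\mu^{-1/2}$, where $\mu^2\rho^2=\mu$.
At this time $(Y\phi,Y\dot\phi)$ and $(Y\phi^0,Y\dot\phi^0)$ differ by
$O(\Lambda^3\mu)$. By (\ref{wave}), they are within $C\Lambda^4\mu^{\gamma/2}$
of $\cU_\mu\cW_\mu\phi$ and $\cU_0\cW_0\phi^0$ respectively. By (\ref{c1}),
$(\cU_\mu-\cU_0)\cW_0\phi^0=O(\mu)$. Applying $\cU_\mu^{-1}$ gives
$\|\cW_\mu\phi-\cW_0\phi^0\|\le C\Lambda^4\mu^{\gamma/2}$.

In view of (\ref{bog}), this says that for all such $c_k,d_k$
\begin{equation}\label{lowf}
\Bigl\|\sum\bigl(c_ke^{i\vartheta_k}\Psi_k^{out}+d_ke^{-i\vartheta_k}\bar\Psi_k^{out}\bigr)
-S\sum\bigl(c_k\Psi_k+d_k\bar\Psi_k\bigr)\Bigr\|\le C\Lambda^4\mu^{\gamma/2}.
\end{equation}
This proves (\ref{T1}). The operator $\Sigma_\mu$ acts on the first vector in
(\ref{lowf}) by $d_k\to-d_k$, and $S\Sigma_0S^{-1}$ acts in the same way on the
second. Hence
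\begin{equation}\label{onM}
\|(\Sigma_\mu-S\Sigma_0S^{-1})|_{\cM}\|\le C\Lambda^4\mu^{\gamma/2}.
\end{equation}

{\it 2. The quantity $\ell$ is small on $\cM^\perp$.} Let $\Psi\in\cM^\perp$,
$\|\Psi\|=1$, and let $\Pi$ be the $L^2$ projection onto $E_\Lambda$. For
$g\in E_\Lambda$ we have $K^{-1}g=YK_B^{-1}g$. Take the solutions $\phi$ of
(\ref{bil}) with $\mu=0$ whose data at time $\tau$ are $(K_B^{-1}g,0)$ and
$(0,K_B^{-1}g)$. They satisfy $|\phi|\le C\|g\|$ and $(\cW_0\phi,\Psi)=0$. So
(\ref{wave}) gives
\[
\|\Pi K^{-1}\psi\|+\|\Pi K^{-1}\pi\|\le C\Lambda^4\rho^{-\gamma}.
\]
By (\ref{res}) and the moment inequality,
\[
\|\Omega^{-3/2}(1-\Pi)\|\le\|K^{-1}(1-\Pi)\|^{3/4}\le(\Lambda^{-2}+C\rho^{-\gamma})^{3/4}.
\]
Since $\Omega^{-1/2}\psi$ and $\Omega^{-1/2}\pi$ are bounded, it follows that
\[
\|K^{-1}\psi\|+\|K^{-1}\pi\|\le C(\Lambda^{-3/2}+\Lambda^4\rho^{-3\gamma/4}).
\]
The moment inequality also gives
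\[
\|\Omega^{-1/2}\psi\|\le\|\Omega^{1/2}\psi\|^{3/5}\|K^{-1}\psi\|^{2/5},\qquad
\|\Omega^{-3/2}\pi\|\le\|\Omega^{-1/2}\pi\|^{1/3}\|K^{-1}\pi\|^{2/3}.
\]
Therefore $\ell\le C(\|K^{-1}\psi\|+\|K^{-1}\pi\|)^{2/5}$, and
\begin{equation}\label{ell}
\ell(\tau)\le C(\Lambda^{-1/2}+\Lambda^2\rho^{-\gamma/4}).
\end{equation}

{\it 3. High frequencies.} Keep the same $\Psi$, and consider the time at which
$\rho=R/\mu$, with $R\ge1$. Put $\delta=\Lambda^{-1/2}+\Lambda^2\mu^{\gamma/4}$.
By (\ref{ell}), the right sides of (\ref{c1}) and (\ref{c2}) are at most
$CR^2\delta$. The same holds for $\Sigma_0\Psi\in\cM^\perp$. In the norm
$\|\cdot\|_{\mu,\tau}$ we then have the chain
\[
\cU_\mu\Sigma_\mu\Psi\approx\Sigma_\mu(\tau)\cU_\mu\Psi\approx\Sigma_\mu(\tau)\cU_0\Psi
\approx\Sigma_0(\tau)\cU_0\Psi\approx\cU_0\Sigma_0\Psi\approx\cU_\mu\Sigma_0\Psi .
\]
By (\ref{vac}), the first error is $O(\mu^\gamma+R^{-1/4})$ and the fourth is
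$O(R^{1/2}\mu^\gamma)$. The other three are $O(R^2\delta)$, by (\ref{c1}) and
(\ref{c2}). On $\cM^\perp$ we also have $\|S^{\pm1}-1\|\le Ce^{-\pi\Lambda}$.
Hence
\begin{equation}\label{onMp}
\|(\Sigma_\mu-S\Sigma_0S^{-1})|_{\cM^\perp}\|\le C(R^{-1/4}+R^2\delta+e^{-\pi\Lambda}).
\end{equation}
Choose $\Lambda=\mu^{-\gamma/10}$ and $R=\mu^{-\gamma/45}$. Then
$\delta=2\mu^{\gamma/20}$, and (\ref{onM}) and (\ref{onMp}) give (\ref{T2}).

\medskip
{\it 4. Occupation numbers.} For $F$ as in (\ref{T3}) we have $\|F\|\le C$.
Put $\tilde F=\frac12(1+S\Sigma_0S^{-1})F$. By (\ref{T2}),
$\|\tilde F-F\|\le C\mu^{\gamma/180}$. The vector $S^{-1}\tilde F$ is fixed by
$\Sigma_0$, and its coefficient along $\Psi_k$ is $(S\Psi_k,F)$. So (\ref{N})
gives exactly
\[
N(\tilde F)=\sum_k\nu_k|(S\Psi_k,F)|^2 .
\]
By Bessel's inequality, the terms with $\omega_k>\Lambda$ contribute
$O(e^{-2\pi\Lambda})$, both here and in (\ref{T3}). For $\omega_k\le\Lambda$,
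(\ref{lowf}) shows that the sequences $(S\Psi_k,F)$ and
$(e^{i\vartheta_k}\Psi_k^{out},F)$ differ in $\ell^2$ by at most
$C\Lambda^4\mu^{\gamma/2}=C\mu^{\gamma/10}$. This proves (\ref{T3}). $\Box$

\medskip
The initial state can also be specified inside a single model, without
reference to $A_0=0$.

\st{Corollary 1.} {\it Let the field be in the ground state
$\Sigma_\mu(\tau_1)$ at a time $\tau_1\ge\tau_0$ with $\mu\rho_1\le1$, where
$\rho_1=e^{\tau_1}$. Then (\ref{T3}) holds in this state with the error
$C(\mu^{\gamma/180}+\rho_1^{-\gamma}+\mu^2\rho_1^2)$.}

\st{Proof.} In (\ref{N}) the operator $\Sigma_0$ is replaced by
$\cU_\mu(\tau_1)^{-1}\Sigma_\mu(\tau_1)\cU_\mu(\tau_1)$. By (\ref{c1}),
(\ref{c2}) and (\ref{vac}) with $\mu=0$, the two operators differ by at most
$C(\mu^2\rho_1^2+\rho_1^{-\gamma})$. $\Box$

\medskip
This is the estimate (\ref{intro}). For other initial states the Planck law is
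modified as follows.

\st{Corollary 2.} {\it Let $\la\,\cdot\,\ra$ be a state, independent of $A_0$,
with $\la a(F)^*a(F)\ra\le{\rm const}\,\|F\|^2$. Put $a_k=a(\Psi_k)$. For fixed
$k$, the mean number of out-universes in the mode $\Psi_k^{out}$ is}
\begin{equation}\label{stim}
\nu_k+(1+2\nu_k)\la a_k^*a_k\ra
+2\sqrt{\nu_k(1+\nu_k)}\;{\rm Re}\bigl(e^{2i\vartheta_k}\la a_ka_k\ra\bigr)+O(A_0^{\gamma/4}).
\end{equation}

\st{Proof.} By (\ref{T1}),
\[
a(\Psi_k^{out})=\sqrt{1+\nu_k}\,e^{i\vartheta_k}a_k+\sqrt{\nu_k}\,e^{-i\vartheta_k}a_k^*+a(F_k),
\qquad\|F_k\|\le C\omega_k^4\mu^{\gamma/2}.
\]
Expand the number operator, and bound the terms containing $a(F_k)$ by the
Schwarz inequality. $\Box$

\medskip
Since $2\vartheta_k=\omega_k\ln A_0+{\rm const}$, the third term in
(\ref{stim}) oscillates in $\ln A_0$ with period $2\pi/\omega_k$. As
$A_0\to0$, the average of (\ref{stim}) over a period tends to a limit that is
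at least $\nu_k$. Equality holds exactly when the billiard mode $k$ is empty.

Restriction (\ref{r3}) cannot simply be dropped. Suppose that a null term
$\beta$ has $u_0^\beta+\vec u^\beta\vec\theta=0$ at a cusp $\vec\theta$ of $B$.
On the ball of radius $1/\rho$ about the point $(r=\tau,\vec\theta)$ we have
$x_\beta\le C$, and $x_\alpha\ge-C$ for all $\alpha$. If $A_\beta<0$, a trial
function supported there gives $\inf{\rm spec}\,K\le\rho^2(C-c|A_\beta|)$,
with $C,c$ independent of $A_\beta$. For large $|A_\beta|$ the instantaneous
ground states at $A_0=0$ then do not exist.

We have not optimized the exponents, and billiards of infinite volume are not
treated. The estimates are in operator norm. They control the occupation of
every one-universe state but not the sum over all states, so unitary
equivalence of the two Fock representations is not claimed. Nor do we claim
that the modes $\Psi_k^{out}$ are complete. By (\ref{T3}), any out-state
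orthogonal to all of them has occupation $O(A_0^{\gamma/360})$.

Thus the distribution with $T=1/2\pi$, obtained in [1,3] for infinite walls,
is the limit as $A_0\to0$ of the spectrum of the exact model.

\begin{thebibliography}{99}
\bibitem{1} V.D. Ivashchuk and V.N. Melnikov, Billiard representation for
multidimensional quantum cosmology near the singularity, gr-qc/9411012.
\bibitem{2} V.D. Ivashchuk and V.N. Melnikov, Class. Quantum Grav. {\bf 12}
(1995) 809; gr-qc/9407028.
\bibitem{3} A.A. Kirillov, Pis'ma ZhETF {\bf 55} (1992) 540.
\bibitem{4} N.D. Birrell and P.C.W. Davies, Quantum Fields in Curved Space
(Cambridge University Press, 1982).
\bibitem{5} V.D. Ivashchuk and V.N. Melnikov, Multidimensional classical and
quantum cosmology with perfect fluid, hep-th/9503223.
\bibitem{6} A. Kleinschmidt, M. Koehn and H. Nicolai, Phys. Rev. {\bf D80}
(2009) 061701; arXiv:0907.3048.
\bibitem{7} V.D. Ivashchuk and V.N. Melnikov, Quantum billiards in
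multidimensional models with branes, arXiv:1310.4451.
\bibitem{8} S.A. Hartnoll and M. Yang, The conformal primon gas at the end of
time, arXiv:2502.02661.
\bibitem{9} C.W. Misner, in Magic Without Magic, ed. J.R. Klauder (Freeman,
San Francisco, 1972) 441.
\bibitem{10} E.B. Davies, Sharp boundary estimates for elliptic operators,
math/9809171.
\bibitem{11} C. G\'erard and M. Wrochna, Hadamard property of the in and out
states for Klein-Gordon fields on asymptotically static spacetimes,
arXiv:1609.00190.
\bibitem{12} J. Derezi\'nski and D. Siemssen, An evolution equation approach
to the Klein-Gordon operator on curved spacetime, arXiv:1709.03911.
\bibitem{13} P.R. Chernoff, J. Funct. Anal. {\bf 12} (1973) 401.
\bibitem{14} T. Damour, M. Henneaux and H. Nicolai, Class. Quantum Grav.
{\bf 20} (2003) R145; hep-th/0212256.
\end{thebibliography}

\end{document}
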